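# A short proof of Molev's irreducibility criterion for tensor products of Yangian evaluation modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molev proved that a tensor product of two evaluation modules over the Yangian of $\mathfrak{gl}_n$ is irreducible if and only if their highest weights satisfy a non-crossing condition. Nazarov and Tarasov reduced the case of several factors to that of two. We give a short elementary proof of both results. Sufficiency comes from a polynomial division with remainder. Necessity comes from a two-term commutation relation for one matrix entry of an intertwining operator. Both computations rest on quadratic Casimir elements.

## 1. Introduction

The Yangian $Y(\mathfrak{gl}_n)$ is generated by the coefficients of the series $t_{ij}(u)=\delta_{ij}+\sum_{s\ge1}t_{ij}^{(s)}u^{-s}$, $1\le i,j\le n$. Its relations and coproduct are
$$(u-v)[t_{ij}(u),t_{kl}(v)]=t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u),\qquad \Delta t_{ij}(u)=\sum_a t_{ia}(u)\otimes t_{aj}(u).$$
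The elements $E_{ij}=t^{(1)}_{ij}$ span a copy of $\mathfrak{gl}_n$.

A weight $\lambda\in\mathbb C^n$ is *dominant* if $\lambda_i-\lambda_{i+1}\in\mathbb Z_{\ge0}$ for all $i<n$. The irreducible $\mathfrak{gl}_n$-module $L(\lambda)$ becomes a Yangian module through $t_{ij}(u)\mapsto\delta_{ij}+E_{ij}u^{-1}$.

For complex numbers, write $x>y$ if $x-y$ is a positive integer. For dominant $\lambda,\mu$ put
$$l_i=\lambda_i-i+1,\quad m_i=\mu_i-i+1,\quad A_\lambda=\{l_1>\dots>l_n\},\quad A_\mu=\{m_1>\dots>m_n\}.$$
We say that $\lambda$ and $\mu$ *cross* if there is a chain $x_1>x_2>x_3>x_4$ whose terms lie alternately in $A_\lambda\setminus A_\mu$ and $A_\mu\setminus A_\lambda$, starting in either set. This can happen only if $\lambda_1-\mu_1\in\mathbb Z$.

**Theorem.** *Let $\lambda^{(1)},\dots,\lambda^{(N)}$ be dominant. The $Y(\mathfrak{gl}_n)$-module*
$$M=L(\lambda^{(1)})\otimes\dots\otimes L(\lambda^{(N)})$$
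*is irreducible if and only if no two of the weights $\lambda^{(s)}$ cross.*

This covers arbitrary evaluation parameters. Indeed,
$$\delta_{ij}+\frac{E_{ij}}{u-a}=\frac{u}{u-a}\Big(\delta_{ij}+\frac{E_{ij}-a\delta_{ij}}{u}\Big),$$
and the scalar factor does not affect submodules. So evaluation at $a$ amounts to replacing $\lambda$ by $\lambda-(a,\dots,a)$.

### Previous work

The case $N=2$ is Molev's theorem [M1, Theorem 1.1]. He proves sufficiency by analysing the action of quantum minors on the Gelfand–Tsetlin expansion of a singular vector. For necessity he builds a vector from products of lowering operators and their derivatives. A long induction shows that this vector vanishes in the irreducible highest weight module, while it is nonzero in the tensor product. The passage to arbitrary $N$, called the binary property, is quoted in [M1, Theorem 1.2] from Nazarov and Tarasov [NT]. They prove it using the fusion procedure and an argument of Kitanine, Maillet and Terras.

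Molev's proof was carried over to the quantum affine algebra in [MTZ], and a super analogue was recently obtained in [FLZ]. Leclerc, Nazarov and Thibon [LNT] proved the corresponding criterion for affine Hecke algebras using canonical bases. As explained in [M1], this gives the Theorem under a restriction on the weights. More general results on ladder representations of $p$-adic groups are in [LM, Gu]. Hernandez [H] proved the binary property for quantum affine algebras in general.

### What is new

The contribution is a simpler proof of the whole Theorem, including the binary property.

- The analysis of singular vectors is replaced by one division with remainder (Lemma 5). It works for any number of factors, so the binary property follows by reordering them.
- The calculus of lowering operators is replaced by one commutation relation (Lemma 6) and a count of the zeros of an explicit product (Lemma 7). No reduction to a minimal crossing configuration by induction on $n$ is needed.

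Besides elementary representation theory of $\mathfrak{gl}_n$, we assume only the two textbook facts (GT) and (HW) below. We use no quantum minors, explicit Gelfand–Tsetlin coefficients, fusion procedure, universal $R$-matrix or canonical bases.

Several ideas are borrowed. From [M1] come the outline of the sufficiency proof (induction on $n$ and duality), the statements of Lemmas 1 and 3, and a special case of the pattern in Lemma 7. Lemma 4 is a characteristic identity in the spirit of [Gr]. Lemma 5 is a block-matrix version of the classical argument for $n=2$, which goes back to Tarasov (see [M2, Chapter 3]). Detecting reducibility by a degenerate intertwiner is standard (see [NT]). The operator $Q$ of Lemma 6 is a "highest diagonal entry" in the terminology of [HZ], and related operators appear in [FH, GW]. All seven lemmas are proved below.

## 2. Preliminaries

A *pattern* for $\lambda$ is an array $\Lambda=(l_{rj})_{1\le j\le r\le n}$ with
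$$l_{nj}=l_j,\qquad l_{r+1,j}\ge l_{rj}>l_{r+1,j+1}\quad(r<n).$$
Its *row* $r$ is $(l_{r1}>\dots>l_{rr})$.

**(GT)** ([GT]; see [M2, Chapter 5].) The module $L(\lambda)$ has a basis of weight vectors $\xi_\Lambda$ indexed by the patterns. For each $r$, the vector $\xi_\Lambda$ lies in an irreducible $\mathfrak{gl}_r$-submodule whose highest weight $\kappa$ satisfies $\kappa_j-j+1=l_{rj}$. The vector $E_{r,r+1}\xi_\Lambda$ is a linear combination of basis vectors whose patterns arise from $\Lambda$ by adding $1$ to one entry of row $r$. The highest vector has the pattern $l_{rj}=l_j$.

**(HW)** ([D]; see [M2, Chapter 3].) Suppose an irreducible Yangian module contains a nonzero vector $\zeta$ with $t_{ij}(u)\zeta=0$ for $i<j$ and $t_{ii}(u)\zeta=\nu_i(u)\zeta$. Then the scalar series $\nu_i(u)$ determine the module up to isomorphism.

### Casimir elements

The element
$$c_r=\tfrac12\sum_{i,j\le r}E_{ij}E_{ji}-\tfrac r2\sum_{i\le r}E_{ii}$$
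commutes with $\mathfrak{gl}_r$. On the irreducible $\mathfrak{gl}_r$-module of highest weight $\kappa$ it acts by $\frac12\sum_j\kappa_j(\kappa_j+1-2j)$. Adding $1$ to $\kappa_j$ changes this scalar by $\kappa_j-j+1$. By (GT), on $L(\lambda)$ we therefore have a finite decomposition
$$E_{r,r+1}=\sum_y e_{r,y},\qquad [c_r,e_{r,y}]=y\,e_{r,y}.\tag{1}$$
Here $e_{r,y}$ is the part of $E_{r,r+1}$ that raises an entry of row $r$ from $y$ to $y+1$. It sends each basis vector to a multiple, possibly zero, of a single basis vector.

### Tensor products

On $M$ the operators $T_{ij}(u)=u^Nt_{ij}(u)$ are polynomials in $u$:
$$T_{ij}(u)=\sum_{a_1,\dots,a_{N-1}}(u\delta_{ia_1}+E_{ia_1})\otimes(u\delta_{a_1a_2}+E_{a_1a_2})\otimes\dots\otimes(u\delta_{a_{N-1}j}+E_{a_{N-1}j}).\tag{2}$$
The *top vector* of $M$ is the tensor product of the highest vectors. It spans its $\mathfrak{gl}_n$-weight space. Call $M$ *cocyclic* if every nonzero submodule contains the top vector.

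**Lemma 1.** *If $L(\lambda)\otimes L(\mu)$ is irreducible, it is isomorphic to $L(\mu)\otimes L(\lambda)$.*

*Proof.* By (2), the top vector of either product is killed by $T_{ij}(u)$ for $i<j$, and $T_{ii}(u)$ multiplies it by $(u+\lambda_i)(u+\mu_i)$. By (HW), an irreducible quotient of the submodule of $L(\mu)\otimes L(\lambda)$ generated by its top vector is isomorphic to $L(\lambda)\otimes L(\mu)$. Now compare dimensions. ∎

The dual $\mathfrak{gl}_n$-module of $L(\lambda)$ is $L(\lambda^*)$, where $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$. We have
$$A_{\lambda^*}=\{1-n-x: x\in A_\lambda\},\tag{3}$$
so $\lambda^*,\mu^*$ cross exactly when $\lambda,\mu$ do. Put $M^*=L(\lambda^{(1)*})\otimes\dots\otimes L(\lambda^{(N)*})$.

**Lemma 2.** *If $M$ and $M^*$ are cocyclic, then $M$ is irreducible.*

*Proof.* By (2), the operator $t_{ij}(u)$ on $M^*$ is the transpose of $t_{ij}(-u)$ on $M$. So the annihilator $S^\perp$ of a submodule $S\subset M$ is a submodule of $M^*$. If $S\ne0$, then $S$ contains the top vector. By the Weyl group symmetry of its weights, it also contains the tensor product of the lowest vectors. This vector pairs nontrivially with the top vector of $M^*$. Hence $S^\perp=0$ and $S=M$. ∎

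### The crossing condition

**Lemma 3.** *The weights $\lambda,\mu$ cross if and only if, possibly after interchanging them, there are indices $i<k$ with*
$$m_i>l_i>m_k>l_k,\qquad l_i\notin A_\mu,\qquad m_k\notin A_\lambda.\tag{$*$}$$

*Proof.* We may assume $\lambda_1-\mu_1\in\mathbb Z$. Read the symmetric difference of $A_\lambda$ and $A_\mu$ in decreasing order. Take a step up ($\mathsf U$) at each element of $A_\mu$ and a step down ($\mathsf D$) at each element of $A_\lambda$. This walk starts and ends at height $0$. The weights cross exactly when it contains $\mathsf{UDUD}$ or $\mathsf{DUDU}$ as a subsequence.

A step at $l_i$ ends at height $\#\{j:m_j>l_i\}-i$, so it lies above the axis exactly when $m_i>l_i$. A step at $m_k$ ends at height $k-\#\{j:l_j>m_k\}$, so it lies above the axis exactly when $m_k>l_k$. Thus $(*)$ says that some $\mathsf D$ above the axis comes before some $\mathsf U$ above the axis. There must then be an earlier $\mathsf U$ and a later $\mathsf D$, so the weights cross.

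If $(*)$ fails in both orders, the steps above the axis form a single excursion $\mathsf U^a\mathsf D^a$ and those below form a single excursion $\mathsf D^b\mathsf U^b$, with $a,b\ge0$. The walk is then $\mathsf U^a\mathsf D^{a+b}\mathsf U^b$ or $\mathsf D^b\mathsf U^{a+b}\mathsf D^a$, and the weights do not cross. ∎

## 3. Non-crossing implies irreducibility

Let $n\ge2$ and $V=L(\lambda)$. A *hole* of $\lambda$ is a number $y\notin A_\lambda$ with $l_1>y>l_n$. Regard the column and the matrix
$$\mathbf b=(E_{in})_{i<n},\qquad \mathbf E=(E_{ij})_{i,j<n}$$
as operators $\mathbf b:V\to V^{\oplus(n-1)}$ and $\mathbf E:V^{\oplus(n-1)}\to V^{\oplus(n-1)}$. Put $X=\mathbf E-(n-1)$.

**Lemma 4.** *Let $P(x)=\prod_y(x-y)$, the product over the holes of $\lambda$. Then $P(X)\,\mathbf b=0$.*

*Proof.* Write $c=c_{n-1}$. If $e_{n-1,y}\ne0$, then both $y$ and $y+1$ occur in some position $(n-1,j)$ of patterns for $\lambda$. So $l_j>y>l_{j+1}$, and $y$ is a hole. By (1), $P(\operatorname{ad}c)$ kills the operator $E_{n-1,n}$. Since $c$ commutes with $\mathfrak{gl}_{n-1}$, it also kills $E_{in}=[E_{i,n-1},E_{n-1,n}]$ for $i<n-1$.

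On the other hand, for $i<n$,
$$[c,E_{in}]=\tfrac12\sum_{a<n}(E_{ia}E_{an}+E_{an}E_{ia})-\tfrac{n-1}2E_{in}=\sum_{a<n}E_{ia}E_{an}-(n-1)E_{in}.$$
That is, $(\operatorname{ad}c)\mathbf b=X\mathbf b$, with $\operatorname{ad}c$ applied entrywise. The entries of $X$ commute with $c$, so $P(X)\mathbf b=P(\operatorname{ad}c)\mathbf b=0$. ∎

Grade $V=\bigoplus_{q\ge0}V_q$ by the eigenvalues of $E_{nn}-\lambda_n$. Then $V_0$ is the irreducible $\mathfrak{gl}_{n-1}$-module $L(\bar\lambda)$, where $\bar\lambda=(\lambda_1,\dots,\lambda_{n-1})$. Moreover,
$$\ker\mathbf b=V_0.\tag{4}$$
Indeed, $\ker\mathbf b$ is a $\mathfrak{gl}_{n-1}$-submodule containing $V_0$, and each of its $\mathfrak{gl}_{n-1}$-highest vectors is $\mathfrak{gl}_n$-highest.

Give $M$ the tensor product grading, so that $M_0=\bigotimes_sL(\bar\lambda^{(s)})$. For $i<n$, the operator $T_{in}(u)$ lowers the degree by $1$. Any term of (2) containing a factor $E_{an}$ with $a<n$ vanishes on $M_0$. This has two consequences:

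- the $t_{ij}(u)$ with $i,j<n$ act on $M_0$ as on the tensor product of the $Y(\mathfrak{gl}_{n-1})$-modules $L(\bar\lambda^{(s)})$;
- $T_{nn}(u)$ acts on $M_0$ by the scalar $\prod_s(u+\lambda_n^{(s)})$.

Put $l_n^{(t)}=\lambda_n^{(t)}-n+1$. Call $M$ *well ordered* if $l_n^{(t)}$ is not a hole of $\lambda^{(s)}$ whenever $s<t$.

**Lemma 5.** *If $M$ is well ordered, every vector $\zeta\in M$ killed by all $T_{in}(u)$, $i<n$, lies in $M_0$.*

*Proof.* We use induction on $N$. The case $N=1$ is (4). For $N>1$ write $M=V\otimes M'$ with $V=L(\lambda^{(1)})$. Let $\mathbf E,\mathbf b$ act on the factor $V$. Let $\mathbf B(u)=(T_{in}(u))_{i<n}$ and $D(u)=T_{nn}(u)$ be the operators of $M'$, acting on the second factor. By the coproduct formula, the hypothesis on $\zeta$ reads
$$(u+\mathbf E)\,\mathbf B(u)\,\zeta+\mathbf b\,D(u)\,\zeta=0.\tag{5}$$
Assume $\zeta\neq0$, and write $\zeta=\zeta_0+\dots+\zeta_q$ with $\zeta_j\in V_j\otimes M'$ and $\zeta_q\ne0$. The operator $\mathbf E$ preserves the degree in $V$, and $\mathbf b$ lowers it by $1$.

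The part of (5) of degree $q$ in $V$ is $(u+\mathbf E)\mathbf B(u)\zeta_q=0$. Looking at the leading coefficient in $u$ gives $\mathbf B(u)\zeta_q=0$. By induction, $\zeta_q\in V_q\otimes M'_0$. It remains to show that $q=0$.

If $q>0$, the part of (5) of degree $q-1$ in $V$ is
$$(u+\mathbf E)\,\mathbf B(u)\,\zeta_{q-1}+\prod_{t\ge2}(u+\lambda_n^{(t)})\;\mathbf b\,\zeta_q=0.$$
Take the remainder modulo $u+\mathbf E$. That is, apply the linear map $\sum_su^sx_s\mapsto\sum_s(-\mathbf E)^sx_s$ on vector-valued polynomials. It kills the first term, and we obtain
$$\prod_{t\ge2}(X-l_n^{(t)})\;\mathbf b\,\zeta_q=0.$$
Also $P(X)\mathbf b\zeta_q=0$ by Lemma 4. These two polynomials in $X$ are coprime because $M$ is well ordered. Hence $\mathbf b\zeta_q=0$, which contradicts (4). ∎

**Proof of sufficiency.** We use induction on $n$, for all $N$ at once. For $n=1$ the module is one-dimensional. Let $n\ge2$, and consider products $M$ in which no two weights cross.

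*Step 1: if such an $M$ is well ordered, it is cocyclic.* Condition $(*)$ for $\bar\lambda,\bar\mu$ implies $(*)$ for $\lambda,\mu$, since it forces $l_i>m_n$ and $m_k>l_n$. By Lemma 3, no two of the $\bar\lambda^{(s)}$ cross. So $M_0$ is irreducible over $Y(\mathfrak{gl}_{n-1})$ by induction.

A nonzero submodule $S\subset M$ is graded, and its nonzero component of least degree is killed by all $T_{in}(u)$, $i<n$. By Lemma 5, $S\cap M_0\ne0$. Hence $S$ contains $M_0$, and with it the top vector.

*Step 2: two factors.* Let $\lambda,\mu$ be non-crossing. Suppose that one of $m_1,m_n$ is a hole of $\lambda$ and one of $l_1,l_n$ is a hole of $\mu$. These two holes cannot have the same index $j$, as that would give both $l_j>m_j$ and $m_j>l_j$. So, up to interchanging the weights, $m_n$ is a hole of $\lambda$ and $l_1$ is a hole of $\mu$. This is $(*)$ with $(i,k)=(1,n)$, a contradiction.

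We may therefore name the weights so that neither $m_1$ nor $m_n$ is a hole of $\lambda$. By (3), both $L(\lambda)\otimes L(\mu)$ and its dual are then well ordered. By Step 1 and Lemma 2, $L(\lambda)\otimes L(\mu)$ is irreducible. By Lemma 1, it is isomorphic to $L(\mu)\otimes L(\lambda)$.

*Step 3: any number of factors.* By Step 2, adjacent factors of $M$ can be interchanged, so all reorderings of $M$ are isomorphic. The isomorphisms preserve the top weight space. An ordering in which the real parts of the $l_n^{(s)}$ weakly decrease is well ordered. Hence $M$ is cocyclic by Step 1. The same argument applies to $M^*$, so $M$ is irreducible by Lemma 2. ∎

## 4. Crossing implies reducibility

Let $V=L(\lambda)$ and $W=L(\mu)$ have highest vectors $\xi$ and $\eta$. Let $\phi$ be the linear form on $W$ with $\phi(\eta)=1$ that vanishes on the other weight spaces. Define
$$\iota:V\to W\otimes V,\quad v\mapsto\eta\otimes v,\qquad\qquad \pi=1\otimes\phi:V\otimes W\to V.$$

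**Lemma 6.** *Let $R:W\otimes V\to V\otimes W$ be a homomorphism of Yangian modules, and put $Q=\pi R\iota\in\operatorname{End}V$. Then for all $r<n$ and all $y$,*
$$(y+1-m_r)\,Q\,e_{r,y}=(y-m_{r+1})\,e_{r,y}\,Q.\tag{6}$$

*Proof.* Write $c=c_r$ and $e=E_{r,r+1}$. Let $\gamma$ be the eigenvalue of $c$ on $\eta$, and put $\beta=\mu_r-\mu_{r+1}=m_r-m_{r+1}-1$. Consider the element $h=c-\sum_{i\le r}t_{ii}^{(2)}$ of the Yangian. On both $V\otimes W$ and $W\otimes V$, the element $t_{ii}^{(2)}$ acts as $\sum_aE_{ia}\otimes E_{ai}$. Hence $h$ acts as
$$c\otimes1+1\otimes c-\sum_{i\le r<a}E_{ia}\otimes E_{ai}.$$
Put $\pi'=1\otimes\phi e$. Since $E_{ia}\eta=0$ and $\phi E_{ai}=0$ for $i<a$, we have
$$h\iota=\iota(c+\gamma),\qquad \pi h=(c+\gamma)\pi,\qquad e\iota=\iota e,\qquad \pi e=e\pi+\pi'.$$
As $R$ commutes with $h$ and $e$, these identities give
$$[c,Q]=0,\qquad \pi'R\iota=[Q,e].\tag{7}$$

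Next we compute $\pi'h$. The form $\phi e$ vanishes on all weight spaces except that of weight $(\mu_1,\dots,\mu_r-1,\mu_{r+1}+1,\dots,\mu_n)$. Every nonzero vector of this weight is $\mathfrak{gl}_r$-highest, so $c$ acts on it by $\gamma-(m_r-1)$. For $i\le r<a$ we have
$$\phi eE_{ai}=\phi\,[e,E_{ai}]=\phi\,(\delta_{a,r+1}E_{ri}-\delta_{ir}E_{a,r+1}).$$
This equals $\beta\phi$ if $(i,a)=(r,r+1)$, and $0$ otherwise. Therefore
$$\pi'h=(c+\gamma+1-m_r)\,\pi'-\beta\,e\pi.$$
Compose on the right with $R\iota$. Using (7) and $hR\iota=R\iota(c+\gamma)$, we get
$$(\operatorname{ad}c+1-m_r)\,[Q,e]=\beta\,eQ.$$
Since $Q$ commutes with $c$, by (1) the component of this identity in the $y$-eigenspace of $\operatorname{ad}c$ is
$$(y+1-m_r)[Q,e_{r,y}]=\beta\,e_{r,y}Q.$$
This is (6). ∎

We will apply (6) with $\mu$ shifted by a parameter $z$, raising the entries of a pattern one unit at a time until the highest pattern is reached. For a pattern $\Lambda$ for $\lambda$, this produces the rational function
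$$g_\Lambda(z)=\prod_{1\le j\le r<n}\ \ \prod_{l_{rj}\le y<l_j}\frac{y-m_{r+1}-z}{y+1-m_r-z}.\tag{8}$$

**Lemma 7.** *If $(*)$ holds, there is a pattern $\Lambda$ for $\lambda$ such that $g_\Lambda(z)\to0$ as $z\to0$.*

*Proof.* Choose $(i,k)$ satisfying $(*)$, with $i$ maximal for this $k$. There is an index $p$ with $i\le p<k$ and $l_p>m_k>l_{p+1}$. Put $d=k-p\ge1$. We claim that
$$l_j>m_{j+d}\qquad(i\le j\le p).\tag{9}$$
This holds for $j=p$. Suppose it holds for some $j$ with $i<j\le p$. By the maximality of $i$, either $l_j\ge m_j$ or $l_j\in A_\mu$. In both cases $l_j\ge m_{j+d-1}$, and so $l_{j-1}>m_{j-1+d}$. This proves (9).

Define
$$l_{rj}=\begin{cases}m_{j+d}&\text{if } i\le j\le p\text{ and } j\le r<j+d,\\ l_j&\text{otherwise.}\end{cases}$$
We check that this is a pattern. Row $n$ is $(l_1,\dots,l_n)$ because $p+d\le n$. The inequalities $l_{r+1,j}\ge l_{rj}$ follow from (9). For an entry of the second kind, $l_{rj}=l_j>l_{j+1}\ge l_{r+1,j+1}$. For an entry of the first kind, the inequality $l_{rj}>l_{r+1,j+1}$ reads $m_{j+d}>m_{j+d+1}$ if $j<p$, and $m_k>l_{p+1}$ if $j=p$. Both hold.

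Only entries $(r,j)$ of the first kind contribute to (8). For such an entry, $y$ runs from $m_{j+d}$ to $l_j-1$, and $m_r>m_{r+1}\ge m_{j+d}$. So in the inner product, at $z=0$:

- the numerator has a simple zero if $l_j>m_{r+1}$, and no zero otherwise;
- the denominator has a simple zero if $l_j\ge m_r$, and no zero otherwise.

The second condition implies the first. Thus every inner product is regular at $z=0$, and it vanishes there if $m_r>l_j>m_{r+1}$. For $j=i$ this happens for some $r$ with $i\le r<i+d$, because $m_i>l_i>m_{i+d}$ and $l_i\notin A_\mu$. ∎

**Proof of necessity.** Suppose first that $N=2$ and that $\lambda,\mu$ cross. We show that both $V\otimes W$ and $W\otimes V$ are reducible, so by Lemma 3 we may assume $(*)$. Let $\Lambda$ be given by Lemma 7.

Since $V$ is irreducible over $\mathfrak{gl}_n$, some product of the operators $E_{r,r+1}$ takes $\xi_\Lambda$ to a nonzero multiple of $\xi$. Expanding by (1), we find a product $w$ of operators $e_{r,y}$ with the same property. Rescale $\xi_\Lambda$ so that $w\xi_\Lambda=\xi$. Each factor of $w$ raises one entry by $1$, and the entry $(r,j)$ goes from $l_{rj}$ to $l_j$. So the factors $e_{r,y}$ of $w$ correspond exactly to the factors of (8).

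Let $W_z=L(\mu+(z,\dots,z))$, realized on the space $W$ with $E_{ij}$ acting as $E_{ij}+z\delta_{ij}$. For $z\notin\mathbb Z$, its highest weight does not cross $\lambda$. By Step 2 of Section 3 there is then an isomorphism
$$R_z:W_z\otimes V\to V\otimes W_z.$$
Scale it to have norm $1$, for a fixed norm on $\operatorname{Hom}_{\mathbb C}(W\otimes V,V\otimes W)$. By compactness, $R_z$ converges to some $R\ne0$ along a sequence of non-integers $z\to0$. The Yangian actions depend polynomially on $z$, so $R:W\otimes V\to V\otimes W$ is a homomorphism.

Put $Q_z=\pi R_z\iota$. Apply Lemma 6 to each factor of $w$, with every $m_j$ replaced by $m_j+z$. This gives
$$Q_z\xi=Q_zw\,\xi_\Lambda=g_\Lambda(z)\,wQ_z\xi_\Lambda.$$
The operators $Q_z$ are bounded, so $Q_z\xi\to0$ by Lemma 7. Since $R_z$ preserves weights, $R_z(\eta\otimes\xi)=(Q_z\xi)\otimes\eta$. Hence $R(\eta\otimes\xi)=0$.

Thus $R$ is a nonzero, non-injective homomorphism between modules of equal dimension. Its kernel and image are proper nonzero submodules of $W\otimes V$ and $V\otimes W$, respectively.

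Finally, let $N$ be arbitrary and suppose $M$ is irreducible. The product of any two adjacent factors is irreducible, since a proper nonzero submodule of it would give one of $M$. By Lemma 1, these two factors can be interchanged without changing the isomorphism class of $M$. Repeating this, we can make any two factors adjacent. So the product of any two factors is irreducible, and by the case $N=2$ their weights do not cross. This completes the proof of the Theorem. ∎
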